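\documentclass{amsart}
\usepackage{amssymb}
\title{Signature systems and homomorphisms to projective cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cqfd}{\begin{flushright}\rule{8pt}{9pt}\end{flushright} \par}
\newtheorem{define}{Definition}
\newtheorem{proposition}[define]{Proposition}
\newtheorem{problem}[define]{Problem}
\newtheorem{conjecture}[define]{Conjecture}
\newtheorem{theorem}[define]{Theorem}
\newtheorem{lemma}[define]{Lemma}
\newtheorem{remark}[define]{Remark}
\newtheorem{corollary}[define]{Corollary}

\newcommand{\PC}{\mathrm{PC}}
\newcommand{\KG}{\mathrm{KG}}
\newcommand{\Zt}{\mathbb{Z}_2}

\begin{document}

\begin{abstract}
We prove that every homomorphism of a non-bipartite binary Cayley graph to a
projective cube is onto, as conjectured by Beaudou, Naserasr and Tardif.
For each $k$ we attach to a graph $G$ a linear system of polynomial size. If it
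has a solution, then every homomorphism of $G$ to the projective cube of
dimension $2k$ covers all vertices and all edges. We then solve the system
on binary Cayley graphs. A fractional version of the method shows that
homomorphisms between odd graphs are onto as well.
\end{abstract}

\maketitle
{\small \noindent{\bf Keywords:}
Graph homomorphisms, binary Cayley graphs, projective cubes, signature systems, Kneser graphs
\newline \noindent {\em AMS 2010 Subject Classification:}
05C15, 05C25.}
\smallskip

\section{Introduction}
For an integer $k \geq 1$, the {\em projective cube} $\PC_{2k}$ is obtained from the
hypercube of dimension $2k+1$ by identifying antipodal vertices. Thus $\PC_2 = K_4$,
and $\PC_4$ is the Clebsch graph. These are examples of {\em binary Cayley graphs},
that is, graphs with vertex-set $\Zt^t$ in which $u$ and $v$ are adjacent when $u+v$
belongs to a fixed set $S$ of non-zero vectors. In \cite{payan}, Payan showed that no
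binary Cayley graph has chromatic number $3$, by finding a generalised Mycielski graph
over an odd cycle inside each non-bipartite one. Equivalently, a homomorphism of a
non-bipartite binary Cayley graph to $\PC_2$ cannot miss a vertex. Beaudou, Naserasr
and Tardif proposed that the same holds in every dimension.

\begin{conjecture}[\cite{bnt}] \label{conj}
Every homomorphism of a non-bipartite binary Cayley graph to a projective cube
$\PC_{2k}$ is surjective.
\end{conjecture}

They proved a special case, and to our knowledge the conjecture has remained open
since. Payan's theorem has been developed in other directions, notably towards circular
colourings \cite{em,npw}. However, generalised Mycielski subgraphs do not force
surjectivity beyond $k=1$. Those with chromatic number at least $5$ have no homomorphism
to the $4$-colourable graph $\PC_{2k}$, while the Gr\"otzsch graph occupies only
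$11$ of the $16$ vertices of $\PC_4$.

Our starting point is an idea of Simons, Tardif and Wehlau \cite{stw}. They replace the
search for a generalised Mycielski graph by a linear ``signature system'', which asks for
an odd cycle whose signature vanishes modulo $4$-cycles. Solutions are carried along by
homomorphisms, and $K_3$ has none. In this note we continue their system from $4$-cycles
to cubes of higher dimension, and obtain a strong form of Conjecture~\ref{conj}.

\begin{theorem} \label{main}
Let $G$ be a non-bipartite binary Cayley graph with connection set $S$, and
$\psi: G \rightarrow \PC_{2k}$ a homomorphism. Then every vertex and every edge of
$\PC_{2k}$ is in the image of $\psi$. Moreover there exist $s_1, \ldots, s_{2k} \in S$
and a coset of $\langle s_1, \ldots, s_{2k} \rangle$ which $\psi$ maps bijectively onto
$V(\PC_{2k})$.
\end{theorem}

The proof is elementary and uses no topology. It is completed in
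Section~\ref{secsys}. In Section~\ref{secgen} we use real-valued signatures to prove
the analogous statement for odd graphs, as part of a result which also contains Chen's
theorem \cite{chen} on optimal colourings of Kneser graphs.

\section{Projective cubes and antipodal maps}

The {\em hypercube} $Q_n$ has vertex-set $\Zt^n$ and edges $[x, x+e_i]$, where
$e_1, \ldots, e_n$ is the standard basis. We write $J = e_1 + \cdots + e_n$ and
$[n] = \{1, \ldots, n\}$. A {\em face} with {\em directions} $M \subseteq [n]$ is
obtained by fixing the coordinates outside $M$. Its dimension is $|M|$, and its
{\em facets} are its faces of dimension $|M|-1$. The vertices of $\PC_{2k}$ are the
pairs $\{x, x+J\}$ with $x \in \Zt^{2k+1}$, and its edges are the images of those
of $Q_{2k+1}$.

A map $f: V(H) \rightarrow \Zt^m$ is {\em nonexpansive} if the images of the ends of any
edge of $H$ differ in at most one coordinate. A nonexpansive bijection of $Q_d$ onto a
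face of $Q_m$ is an isomorphism, since it maps edges injectively to edges and both
graphs have the same number of edges.

We will consider graphs $H$ equipped with an {\em involution}, that is, an automorphism
$\tau$ whose square is the identity. On $Q_n$ we take $\tau(x) = x + J$. On the
categorical product $G \times K_2$, with $V(K_2) = \Zt$, we take $\tau(v,i) = (v,i+1)$.
An {\em antipodal map} of $H$ to $Q_m$ is a nonexpansive map $f$ such that
$f(\tau(u)) = f(u) + J$ for all $u \in V(H)$.

Since $2k+1$ is odd, the two members of a vertex of $\PC_{2k}$ have different coordinate
sums. This gives the following.

\begin{remark} \label{lift}
Let $\psi: G \rightarrow \PC_{2k}$ be a homomorphism, and let $f(v,i)$ be the member of
$\psi(v)$ with coordinate sum $i$. Then $f$ is an antipodal map of $G \times K_2$
to $Q_{2k+1}$.
\end{remark}

Now let $G$ be a non-bipartite binary Cayley graph. An odd cycle of $G$ yields elements
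$s_1, \ldots, s_n$ of $S$, not necessarily distinct, with $n$ odd and
$s_1 + \cdots + s_n = 0$. The map
\begin{equation} \label{rho}
\rho(x) = \Big( \sum_{i=1}^n x_i s_i, \ \sum_{i=1}^n x_i \Big)
\end{equation}
is then a homomorphism of $Q_n$ to $G \times K_2$ which commutes with the involutions.
Hence Theorem~\ref{main} is a statement about antipodal maps between hypercubes.

\section{Signatures of cubes}\label{secsig}

Let $g: Q_d \rightarrow Q_m$ be nonexpansive. For a set $I \subseteq [m]$ of size $d$,
we put $\sigma_I(g) = 1$ if $g$ is a bijection onto a face with directions $I$, and
$\sigma_I(g) = 0$ otherwise. We view these values in $\Zt$, and call the vector of all
the $\sigma_I(g)$ the {\em signature} of $g$.

The two lemmas below show that the signature behaves linearly. They are in essence the
mod $2$ form of counting formulas for cubical maps which go back to Fan \cite{fan}; see also
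Ehrenborg and Hetyei \cite{eh}. We give proofs, which use only the $4$-cycles of $Q_d$.

A {\em monotone path} of $Q_d$ is a path $v_0, \ldots, v_d$ of length $d$ from $0$ to $J$.
For $0 < j < d$, the vertices $v_{j-1}$ and $v_{j+1}$ have exactly one common neighbour
other than $v_j$. Substituting it for $v_j$ is a fixed-point free involution on the
monotone paths, which we call the {\em switch at $j$}. If $w = (a_1, \ldots, a_d)$ is a
sequence of distinct elements of $[m]$, we say that the path has {\em type $w$} if
$g(v_i) = g(v_{i-1}) + e_{a_i}$ for $i = 1, \ldots, d$. Let $N_w$ be the number of
monotone paths of type $w$.

\begin{lemma} \label{paths}
For every ordering $w$ of $I$, we have $N_w \equiv \sigma_I(g) \pmod 2$.
\end{lemma}

\smallskip \noindent {\em Proof.}
Suppose that $\sigma_I(g) = 1$. Then $g$ is an isomorphism onto its image, so exactly one
walk starting at $0$ has the increments prescribed by $w$. It ends at distance $d$ from
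$0$, hence it is a monotone path, and $N_w = 1$.

Conversely, suppose that $N_w$ is odd. Let $w'$ be obtained from $w$ by exchanging $a_j$ and
$a_{j+1}$. On a path of type $w$ or $w'$ we have
$g(v_{j+1}) = g(v_{j-1}) + e_{a_j} + e_{a_{j+1}}$. Since $g$ is nonexpansive, any common
neighbour of $v_{j-1}$ and $v_{j+1}$ is mapped to $g(v_{j-1}) + e_{a_j}$ or to
$g(v_{j-1}) + e_{a_{j+1}}$. Thus the switch at $j$ pairs off the paths of type $w$ or $w'$,
and $N_w + N_{w'}$ is even. It follows that every ordering of $I$ is the type of an odd
number of paths, hence of at least one. Therefore the image of $g$ contains
$g(0) + \sum_{a \in K} e_a$ for every $K \subseteq I$. These $2^d$ points form a face with
directions $I$, and $Q_d$ has only $2^d$ vertices, so $\sigma_I(g) = 1$. \cqfd

If $\sigma_I(g) = 1$ and $a \not \in I$, then the $a$-th coordinate of $g$ is constant.
We denote this constant by $\beta_{I,a}(g)$, and put $\beta_{I,a}(g) = 0$ when
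$\sigma_I(g) = 0$.

\begin{lemma} \label{boundary}
Let $d \geq 1$, $|I| = d-1$ and $a \in [m] \setminus I$. Then
$$
\sigma_{I \cup \{a\}}(g) = \sum_{F} \beta_{I,a}(g|_F),
$$
where the sum is taken in $\Zt$, over the $2d$ facets $F$ of $Q_d$.
\end{lemma}

\smallskip \noindent {\em Proof.}
Let $w = (a_1, \ldots, a_d)$ be an ordering of $I \cup \{a\}$ with $a_1 = a$, and let $h_i$
be the $a_i$-th coordinate of $g$. For any vertices $u_1, \ldots, u_d$, put
$$
\omega(u_1, \ldots, u_d) = h_1(u_1) \prod_{i=2}^{d} \big( h_i(u_{i-1}) + h_i(u_i) \big).
$$
Given a monotone path $v_0, \ldots, v_d$, let $\omega_j$ be the value of $\omega$ on the
sequence obtained by omitting $v_j$. For $1 \leq j \leq d$, put
$$
T_j = h_1(v_0) \prod_{i=2}^{j} \big( h_i(v_{i-2}) + h_i(v_{i-1}) \big)
\prod_{i=j+1}^{d} \big( h_i(v_{i-1}) + h_i(v_i) \big).
$$
Then $\omega_d = T_d$. For $0<j<d$ we have $\omega_j = T_j + T_{j+1}$, as is seen by
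adding $h_{j+1}(v_j)$ twice to the factor $h_{j+1}(v_{j-1}) + h_{j+1}(v_{j+1})$ of
$\omega_j$. Hence
\begin{equation} \label{telescope}
\omega_0 + \omega_1 + \cdots + \omega_d = \omega_0 + T_1
= \prod_{i=1}^{d} \big( h_i(v_{i-1}) + h_i(v_i) \big).
\end{equation}
Each step of the path changes at most one coordinate of $g$. So the right side is $1$
precisely when the path has type $w$.

We now sum (\ref{telescope}) over all monotone paths. By Lemma~\ref{paths}, the right side
gives $\sigma_{I \cup \{a\}}(g)$. On the left, the terms $\omega_j$ with $0<j<d$ cancel in
pairs, since they are unchanged by the switch at $j$. Omitting $v_0$ produces each monotone
path of each facet $x_i = 1$ exactly once, and omitting $v_d$ does the same for the facets
$x_i = 0$. The contribution of a facet $F$ is the value of $h_1$ at its first vertex, times the
number of its monotone paths of type $(a_2, \ldots, a_d)$. By Lemma~\ref{paths}, this is
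$\beta_{I,a}(g|_F)$. \cqfd

\section{The signature system of order $d$}\label{secsys}

Let $H$ be a finite graph with an involution $\tau$. An {\em $i$-cube} of $H$ is a
homomorphism $q: Q_i \rightarrow H$, where we identify two homomorphisms which differ by an
automorphism of $Q_i$. Thus $0$-cubes are vertices and $1$-cubes are edges. An
{\em $i$-chain} is a formal sum of $i$-cubes with coefficients in $\Zt$. We write
$\partial q$ for the sum of the restrictions of $q$ to the $2i$ facets of $Q_i$, put
$\tau q = \tau \circ q$, and extend both operations linearly.

The unknowns of the {\em signature system of order $d$} are chains $X_0, \ldots, X_d$,
where $X_i$ is an $i$-chain. They are subject to the {\em parity constraint}
\begin{equation}\label{parity}
\mbox{the coefficients of $X_0$ add up to $1$,}
\end{equation}
and to the {\em flow constraints}
\begin{equation}\label{flow}
\partial X_i = X_{i-1} + \tau X_{i-1} \qquad (i = 1, \ldots, d).
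\end{equation}
Equations of the shape (\ref{flow}) are familiar from chain-level proofs of Tucker's lemma,
see for instance \cite{hssz}. For fixed $d$ this is a linear system over $\Zt$ with at most
$(d+1)|V(H)|^{2^d}$ variables, so it can be solved in polynomial time. A homomorphism which
commutes with the involutions carries solutions to solutions.

For $d = 2$ and $H = G \times K_2$, we recover the system of \cite{stw} modulo $2$. Indeed,
identify the arc $(u,v)$ of $G$ with the edge $[(u,0),(v,1)]$. Given an integer solution
$X_{u,v}$ of that system, put $X_1 = \sum X_{u,v} \cdot (u,v)$ and
$X_0 = \sum X_{u,v} \cdot (u,0)$. Its parity and flow constraints give (\ref{parity}) and
the case $i=1$ of (\ref{flow}). Its signature constraint says that $X_1 + \tau X_1$ is a sum of
$4$-cycles, which provides $X_2$.

When a nonexpansive map $f: H \rightarrow Q_m$ is given, we write $\sigma_I(q)$ and
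$\beta_{I,a}(q)$ for $\sigma_I(f \circ q)$ and $\beta_{I,a}(f \circ q)$. These values are
unaffected by automorphisms of the cube, and we extend them linearly to chains.

\begin{proposition} \label{value}
Let $X_0, \ldots, X_d$ be a solution of the signature system of $H$, and
$f: H \rightarrow Q_m$ an antipodal map. Then $\sigma_I(X_d) = 1$ for every set
$I \subseteq [m]$ of size $d$.
\end{proposition}

\smallskip \noindent {\em Proof.}
We use induction on $d$. Every vertex has $\sigma_{\emptyset} = 1$, so the case $d=0$ is the
parity constraint. Let $d \geq 1$, $|I| = d-1$ and $a \not \in I$. Since $f$ is antipodal,
every $(d-1)$-cube $q$ satisfies $\sigma_I(\tau q) = \sigma_I(q)$. When this value is $1$, the
$a$-th coordinates of $f \circ q$ and of $f \circ \tau q$ are different constants. So in
all cases
$$
\beta_{I,a}(q) + \beta_{I,a}(\tau q) = \sigma_I(q).
$$
By Lemma~\ref{boundary} and (\ref{flow}),
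$$
\sigma_{I \cup \{a\}}(X_d) = \beta_{I,a}(\partial X_d)
= \beta_{I,a}(X_{d-1} + \tau X_{d-1}) = \sigma_I(X_{d-1}) = 1.
$$
\cqfd

\begin{corollary} \label{criterion}
Let $G$ be any finite graph. If the signature system of order $2k$ of $G \times K_2$ has a
solution, then every homomorphism of $G$ to $\PC_{2k}$ covers all vertices and all edges.
\end{corollary}

\smallskip \noindent {\em Proof.}
Let $f$ be the antipodal map of Remark~\ref{lift}, and $a \in [2k+1]$. By
Proposition~\ref{value}, some $2k$-cube $q$ is mapped isomorphically onto one of the facets
$y_a = 0$, $y_a = 1$ of $Q_{2k+1}$. Then $\tau q$ is mapped onto the other one. Every vertex
and every edge of $Q_{2k+1}$ lies in a facet. \cqfd

For $k=1$ the conclusion says in particular that $\chi(G) \geq 4$, as in \cite{stw}. The
converse of Corollary~\ref{criterion} fails, as is shown by any $4$-chromatic graph $G$
without $4$-cycles. Such a graph has no homomorphism to a proper subgraph of $K_4$. But here
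$\partial X_2 = 0$, so (\ref{flow}) forces $X_1 = Y + \tau Y$ for some $1$-chain $Y$. Then
$X_0 + \partial Y$ is invariant under $\tau$, hence it has an even number of terms. So has
$\partial Y$, which contradicts (\ref{parity}).

It remains to solve the system on hypercubes. For $M \subseteq [n]$, let $F_M$ be the face of
$Q_n$ with directions $M$ defined by
$$
x_j \equiv |\{ i \in M : i < j \}| \pmod 2 \qquad \mbox{for all } j \not \in M.
$$
We regard a face as a cube of $Q_n$ by means of its inclusion map.

\begin{proposition} \label{solution}
For $d \leq n$, the chains $X_i = \sum_{|M| = i} F_M$, $i = 0, \ldots, d$, are a solution of
the signature system of order $d$ of $Q_n$.
\end{proposition}

\smallskip \noindent {\em Proof.}
The chain $X_0$ is a single vertex, so (\ref{parity}) holds. Fix $1 \leq i \leq d$ and a set
$M$ of size $i-1$, and let $j_1 < \cdots < j_t$ be the elements outside $M$. For
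$0 \leq p \leq t$, let $E_p$ be the face with directions $M$ which agrees with $F_M$ in the
coordinates $j_1, \ldots, j_p$ and disagrees with it in $j_{p+1}, \ldots, j_t$. Thus
$E_t = F_M$ and $E_0 = \tau F_M$. The terms of $\partial X_i$ with directions $M$ come from the
faces $F_{M \cup \{j_p\}}$, by fixing the coordinate $j_p$. The two facets obtained in this way
are $E_{p-1}$ and $E_p$. Therefore these terms add up to
$$
\sum_{p=1}^{t} (E_{p-1} + E_p) = F_M + \tau F_M.
$$
Summing over $M$ gives (\ref{flow}). \cqfd

\begin{corollary} \label{count}
Every antipodal map $f: Q_n \rightarrow Q_m$ maps at least $2^{n-m}$ faces of $Q_n$
isomorphically onto $Q_m$.
\end{corollary}

\smallskip \noindent {\em Proof.}
A path of length $n$ from $0$ to $J$ must change all $m$ coordinates of $f$, so $n \geq m$.
For each $y \in \Zt^n$, translation by $y$ commutes with $\tau$, hence it carries the solution of
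order $m$ in Proposition~\ref{solution} to another solution. By Proposition~\ref{value} with
$I = [m]$, some face $F_M + y$ with $|M| = m$ is mapped isomorphically onto $Q_m$. A given face of
dimension $m$ is of this form for exactly $2^m$ of the $2^n$ vectors $y$. \cqfd

The bound is attained by the projection on the first $m$ coordinates. Note also that $m$ may be
even, so Corollary~\ref{count} applies equally to the double covers of the signed projective cubes
of \cite{nrs}.

\smallskip \noindent {\em Proof of Theorem~\ref{main}.}
Let $f$ be the lift of $\psi$ given by Remark~\ref{lift}, and $\rho$ the homomorphism
(\ref{rho}). Then $f \circ \rho: Q_n \rightarrow Q_{2k+1}$ is antipodal. By
Corollary~\ref{count}, it maps some face $F$ isomorphically onto $Q_{2k+1}$. Thus $f$ covers every
vertex and every edge of $Q_{2k+1}$, whence $\psi$ covers every vertex and every edge of
$\PC_{2k}$.

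Let $F'$ be a facet of $F$, with directions $M$. Its image is a facet of $Q_{2k+1}$, which contains
exactly one member of each antipodal pair. The first coordinate of $\rho$ maps $F'$ onto a coset of
$\langle s_i : i \in M \rangle$. This coset has at most $2^{2k}$ elements, and $\psi$ maps it onto
the $2^{2k}$ vertices of $\PC_{2k}$. Hence $\psi$ is bijective on it. \cqfd

The homomorphisms in Theorem~\ref{main} need not be affine. For instance, define
$f: Q_5 \rightarrow Q_3$ by letting $f_1(x)$ be the majority of $x_1, x_2, x_3$, and
$$
f_2(x) = x_4, \qquad f_3(x) = f_1(x) + f_2(x) + x_1 + \cdots + x_5.
$$
Every edge changes exactly one coordinate of $f$, and $f(x+J) = f(x)+J$, so $f$ induces a
$4$-colouring of the Clebsch graph. On the face $x_2 = 0$, $x_3 = 1$, it reduces to the isomorphism
$(x_1, x_4, x_5 + 1)$.

\section{Fractional signatures}\label{secgen}

The {\em Kneser graph} $\KG(n,r)$ has the $r$-subsets of $[n]$ as vertices, two of them being
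adjacent when they are disjoint. The graphs $\KG(2r+1,r)$ are the {\em odd graphs}. Throughout
this section,
$$
1 \leq k \leq r, \qquad s \geq 1, \qquad n = 2r+s, \qquad m = 2k+s.
$$
Stahl \cite{stahl} showed that $\KG(n,r)$ admits a homomorphism to $\KG(m,k)$, and we may ask
whether such a homomorphism must be onto. Odd graphs have no $4$-cycles, so the systems of
Section~\ref{secsys} give no information on them. We will use a signature with real values instead,
and obtain a point where it vanishes from the Borsuk-Ulam theorem: every continuous odd map of the
$m$-sphere to $\mathbb{R}^m$ has a zero. The parametrisation of the sphere below is the one used for
necklace splitting \cite{aw}. Random rounding of a point found in this way has been used in
discrepancy theory \cite{df}; here the resulting estimate turns out to be exact.

We call a map $c: V(\KG(n,r)) \rightarrow V(\KG(m,k))$ {\em contracting} if
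$|c(A) \cap c(B)| \leq |A \cap B|$ for all $A$ and $B$.

\begin{proposition} \label{kneser}
Let $c$ be contracting. Then $[n]$ can be partitioned into sets $S$, $T$, $M$ with
$|S| = |T| = r-k$, so that
$$
|c(S \cup U) \cap c(T \cup V)| = |U \cap V|
$$
for all $k$-subsets $U, V$ of $M$. In particular $c$ covers all vertices and all edges of
$\KG(m,k)$.
\end{proposition}

\smallskip \noindent {\em Proof.}
Let $P = \{ x \in [-1,1]^n : \sum x_i = 0 \}$. For $x \in P$, put $x_i^+ = \max \{x_i, 0\}$,
$d_i = 1 - |x_i|$ and $D = \sum d_i$, so that $\sum x_i^+ = (n-D)/2$. Define
$$
a_i(x) = \left \{
\begin{array}{ll}
2r x_i^+/(n-D) & \mbox{if $D \leq s$,}\\
x_i^+ + \theta d_i, \mbox{ where } \theta = (D-s)/(2D), & \mbox{if $D \geq s$.}
\end{array}
\right.
$$
These numbers are continuous in $x$, lie in $[0,1]$, and add up to $r$.

We round them to a random $r$-set $A_x$ by systematic sampling \cite{madow}. Partition $[0,r)$ into
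half-open intervals of lengths $a_i(x)$, placed in a uniformly random order. Choose $\xi$ uniformly
in $[0,1)$, and let $A_x$ consist of the indices whose interval meets $\xi + \mathbb{Z}$. Then
$i \in A_x$ with probability $a_i(x)$. The distribution of $A_x$ is continuous in $x$, and is
invariant under the permutations of $[n]$ which fix $x$. Let $p(x) \in \mathbb{R}^m$ be the
expectation of the characteristic vector of $c(A_x)$. The {\em signature} of $x$ is
$$
\sigma(x) = p(x) - p(-x).
$$
It lies in the $(m-1)$-dimensional space of vectors with coordinate sum $0$.

\smallskip \noindent {\em Claim 1.} There is an $x \in P$ with $\sigma(x) = 0$ and with at most $m$
non-zero values $d_i$.

Extend $\sigma$ continuously to $[-1,1]^n$, with values in the same space. Replacing the extension by
its odd part, we may assume that it is odd. For a unit vector $z = (z_0, \ldots, z_m)$, cut $[0,n]$
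into consecutive intervals of lengths $nz_0^2, \ldots, nz_m^2$. Let $x_i(z)$ be the integral over
$[i-1,i]$ of the function which equals the sign of $z_j$ on the $j$-th of these intervals. Then $x(z)$
is continuous and odd in $z$. There are $m$ cuts, so at most $m$ coordinates of $x(z)$ differ from
$\pm 1$. The Borsuk-Ulam theorem, applied to $z \mapsto (\sum x_i(z), \sigma(x(z)))$, proves the claim.

\smallskip \noindent {\em Claim 2.} For this $x$ we have $D = m$. Moreover, if $A$ and $B$ are
independent and distributed as $A_x$ and $A_{-x}$, then $|c(A) \cap c(B)| = |A \cap B|$ with
probability $1$.

Since $p(x) = p(-x)$ and the coordinates of $p(x)$ add up to $k$, the Cauchy-Schwarz inequality gives
\begin{equation} \label{lower}
\frac{k^2}{m} \leq \sum_{j=1}^m p_j(x)^2 = \mathbb{E} |c(A) \cap c(B)|
\leq \mathbb{E} |A \cap B| = \sum_{i=1}^n a_i(x) a_i(-x).
\end{equation}
If $D \leq s$ then the last sum is $0$, so $D > s$. As at most $m$ of the $d_i$ are non-zero, we have
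$\sum d_i^2 \geq D^2/m$, and
\begin{eqnarray*}
\sum_{i=1}^n a_i(x) a_i(-x) & = & \sum_{i=1}^n \theta d_i (\theta d_i + 1 - d_i)
\ = \ \theta D - \theta(1-\theta) \sum_{i=1}^n d_i^2 \\
& \leq & \frac{D-s}{2} - \frac{D^2 - s^2}{4m} \ = \ \frac{k^2}{m} - \frac{(m-D)^2}{4m}.
\end{eqnarray*}
Hence $D = m$, and equality holds throughout (\ref{lower}). Since $c$ is contracting, the claim follows.

\smallskip
By Claims 1 and 2, exactly $m$ coordinates of $x$ are $0$ and the others are $\pm 1$. Let $M$, $S$ and
$T$ be the sets where $x$ equals $0$, $1$ and $-1$ respectively. Then $|S| = |T| = r-k$, because
$x \in P$. Also $A = S \cup U$ and $B = T \cup V$, where $U$ and $V$ are independent $k$-subsets of $M$,
uniformly distributed by symmetry. Every pair $U, V$ has positive probability, so Claim 2 gives the stated
identity.

Taking $U = V$, we see that $c(S \cup U) = c(T \cup U)$. Call this set $\gamma(U)$. Then $\gamma$
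preserves the sizes of intersections, hence it is injective. Since $|M| = m$, it is a bijection onto the
$k$-subsets of $[m]$. Every edge of $\KG(m,k)$ is therefore of the form $[\gamma(U), \gamma(V)]$ with
$U \cap V = \emptyset$, and this is the image of the edge $[S \cup U, T \cup V]$. \cqfd

For $k = 1$ the target is the complete graph on $n - 2r + 2$ vertices, and every homomorphism is
contracting. Proposition~\ref{kneser} is then the theorem of Chen \cite{chen}, which implies that the
circular chromatic number of a Kneser graph equals its chromatic number. The case $s=1$ gives the
counterpart of Theorem~\ref{main}.

\begin{corollary} \label{odd}
Every homomorphism $c: \KG(2r+1,r) \rightarrow \KG(2k+1,k)$ covers all vertices and all edges.
\end{corollary}

\smallskip \noindent {\em Proof.}
We show that $c$ is contracting. In an odd graph, two distinct vertices have a common neighbour if and only
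if one is obtained from the other by exchanging a single element. Hence, if $B$ and $B'$ differ by one
exchange, then $c(B)$ and $c(B')$ differ by at most one. Now let $|A \cap B| = j$. By $j$ exchanges we can
turn $B$ into a set $B'$ disjoint from $A$. Then $c(B')$ is disjoint from $c(A)$, and
$|c(B) \setminus c(B')| \leq j$. Therefore $|c(A) \cap c(B)| \leq j$. \cqfd

For instance, no odd graph admits a homomorphism to the Petersen graph with an edge removed, although all
odd graphs from $\KG(5,2)$ onwards map to the Petersen graph itself.

When $k$ and $s$ are both at least $2$, the exchange argument only gives
$|c(A) \cap c(B)| \leq s \lceil |A \cap B|/s \rceil$, which is too weak for (\ref{lower}). We have not been
able to settle this case.

\begin{problem}
Let $2 \leq k \leq r$ and $s \geq 2$. Is every homomorphism of $\KG(2r+s,r)$ to $\KG(2k+s,k)$ surjective?
\end{problem}

\end{document}
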